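# The parametric Gromov width beyond mod 2 homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Broćić and Cant bounded the size of a family of symplectic balls in a Liouville domain, assuming that the centers have odd intersection number with a class which factors as $\Delta(\zeta_1)*\zeta_2$ in Floer cohomology. We extend their bound to the whole ideal generated by the BV-operator and its higher analogues, to every coefficient field, and to a parametric Hofer–Zehnder capacity. In cotangent bundles we replace the intersection number by a class in a generalized cohomology theory, such as stable cohomotopy. This gives sharp camel theorems for homologically trivial families. It also determines the parametric Gromov width of every stably essential map into the codisk bundle of any ellipsoid.

## 1. Introduction

The symplectic camel theorem [EG91, Vit92] says that a ball cannot be moved through a hole of smaller capacity. There are versions with walls of higher codimension and balls depending on several parameters [Bus17, Ops22, BC25]. In those known to us, the family crosses the wall with non-zero intersection number. Much less is needed. Fix $k,l\ge1$ and $q_0\in S^k$, and put
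$$X=\{(q,p,z)\in T^*S^k\times\mathbb C^l:\ q\ne q_0\ \text{ or }\ \pi|z_1|^2<\epsilon\}.$$
Throughout, $N$ is a closed manifold. A map $N\to S^k$ is *stably essential* if it pulls back the generator $\iota$ of the $k$th stable cohomotopy group of $S^k$ to a non-zero class.

**Proposition 1.** *Consider a smooth family of symplectic balls of capacity $a$ in $X$, with centers $f:N\to X$. If $q\circ f$ is stably essential, then $a\le\epsilon$.*

For $N=S^1$ and $k=1$ this is the classical theorem. It applies equally to the Hopf map $S^3\to S^2$ and its suspensions, which vanish on reduced homology.

Let $\Omega$ be a symplectic manifold and $f:N\to\Omega$ a smooth map. A *family of balls* centered on $f$ is a smooth map to $\Omega$ from a ball bundle in a Hermitian vector bundle over $N$, which is $f$ on the zero section and a codimension zero symplectic embedding on each fiber. The *parametric Gromov width* $\mathrm{Gr}(f,\Omega)$ of Broćić and Cant [BC25] is the supremum of the capacities of such families. It depends only on the homotopy class of $f$.

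Our upper bounds hold for a larger quantity. Let $\mathrm{HZ}(f,\Omega)$ be the supremum of those $A$ for which there is a smooth compactly supported $K:N\times\Omega\to[-A,\infty)$ such that:

1. $K=-A$ near the graph of $f$;
2. no $K_\eta=K(\eta,\cdot)$ has a non-constant periodic orbit of period at most $1$.

When $N$ is a point this is the Hofer–Zehnder capacity. Radial functions on the balls show that
$$\mathrm{Gr}(f,\Omega)\le \mathrm{HZ}(f,\Omega).$$
From now on $\Omega$ is the interior of a Liouville domain.

### 1.1. Examples

The following applications are proved in §2.2.

#### 1.1.1. Ellipsoids

Let $\Omega\subset T^*S^n$, $n\ge2$, be the unit codisk bundle of the ellipsoid with semi-axes $a_0\le\dots\le a_n$. Write $L(a,b)$ for the perimeter of the ellipse with semi-axes $a,b$.

**Theorem 2.** *If $f:N\to\Omega\simeq S^n$ is stably essential, then*
$$\mathrm{Gr}(f,\Omega)=\mathrm{HZ}(f,\Omega)=L(a_0,a_1).$$

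The value of $\mathrm{Gr}$ for the zero section and semi-axes $(a,a,1,\dots,1)$ is [BC25, Theorem 2].

#### 1.1.2. Two short axes

Let $\Omega_a$ be the domain with semi-axes $(a,a,1,\dots,1)$.

**Theorem 3.** *Let $a\le1/4$, and suppose that $\dim N\le 2n-2$ or that $n=2$. For every $f:N\to\Omega_a$,*
$$\mathrm{Gr}(f,\Omega_a)=\begin{cases}4\pi a&\text{if $f$ is null-homotopic,}\\ 2\pi a&\text{otherwise.}\end{cases}$$

For $n=2$ and small $a$, the value $4\pi a$ of the ordinary Gromov width is due to [FRV23].

*Remark.* For $n\ge3$ we do not know whether Theorem 2 holds for essential maps which are stably trivial. Such maps exist only when $\dim N\ge 2n-1$.

#### 1.1.3. Three short axes

**Theorem 4.** *For every ellipsoid and every $f$,*
$$L(a_0,a_1)\le\mathrm{Gr}(f,\Omega)\le\mathrm{HZ}(f,\Omega)\le L(a_1,a_2).$$
*In particular, both invariants equal $2\pi a$ when $a_0=a_1=a_2=a$.*

The corresponding result [BC25, Theorem 3] needs four equal short axes, and Theorem 3 shows that two do not suffice. For $n=2$ the Hofer–Zehnder capacity is computed in [BS26].

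#### 1.1.4. An orientable surface

By [BC25, Theorem 6], the parametric width of the zero section of a Riemannian surface is at most twice the length of any one-sided loop. One-sidedness cannot be weakened to non-contractibility.

**Proposition 5.** *For every $b>0$ there is a metric on $T^2$ with a non-contractible loop of length $1$ whose unit codisk bundle satisfies $\mathrm{Gr}([T^2],\Omega)\ge b$.*

### 1.2. Floer cohomology persistence module

Let $W$ be the completion of $\Omega$, with radial coordinate $r$. Let $V_c$ be the Floer cohomology of a Hamiltonian equal to $cr$ at infinity. It carries the pair-of-pants product $*$, the BV-operator $\Delta$, and the map $\mathrm{PSS}:H^*(W)\to V_c$.

The main result of [BC25], Theorem 7 there, uses coefficients in $\mathbb Z/2$. It gives $\mathrm{Gr}(f,\Omega)\le c_1+c_2$ whenever $\mathrm{PSS}(\beta)=\Delta(\zeta_1)*\zeta_2$ in $V_{c_1+c_2}$, with $\zeta_i\in V_{c_i}$, and $f$ has odd intersection number with $\beta$.

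Let $\mathbf B:V_c^{S^1}\to V_c$ be the Gysin map from the equivariant theory, recalled in §3.4. Its image contains the image of $\Delta$. Our first main result is:

**Theorem 6.** *Let $0<c<\mathrm{HZ}(f,\Omega)$. Over any field there are linear maps $\mathfrak e:V_s\to H^*(N)$ for $0<s\le c$, compatible with continuation, such that:*

1. *$\mathfrak e\circ\mathrm{PSS}=f^*$;*
2. *$\mathfrak e(\zeta_1*\zeta_2)=\mathfrak e(\zeta_1)\smile\mathfrak e(\zeta_2)$ for $\zeta_i\in V_{s_i}$ with $s_1+s_2\le c$;*
3. *$\mathfrak e$ vanishes on the image of $\mathbf B$ and on classes of non-contractible orbits.*

**Corollary 7.** *Suppose that*
$$\mathrm{PSS}(\beta)=\sum_j\zeta_j*\zeta_j'\quad\text{in }V_c,$$
*where $\zeta_j\in V_{c_j}$, $\zeta'_j\in V_{c'_j}$, $c_j,c_j'>0$ and $c_j+c_j'\le c$. Suppose each $\zeta_j$ lies in the image of $\mathbf B$ or is a class of non-contractible orbits. If $f^*\beta\neq0$, then*
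$$\mathrm{Gr}(f,\Omega)\le\mathrm{HZ}(f,\Omega)\le c.$$

*Proof.* Otherwise, applying $\mathfrak e$ to the relation gives $f^*\beta=0$. ∎

The one-term mod 2 cases recover [BC25, Theorems 7 and 13]. The corollary also applies to the higher dilations of [Zho22] and the cyclic dilations of [Li24], where the unit, respectively an invertible class, lies in the image of $\mathbf B$.

Several cases with $N$ a point were known. Irie [Iri14] bounded the Hofer–Zehnder capacity using products of non-contractible classes. Frauenfelder and Pajitnov [FP17] used the equivariant theory. Bimmermann and Sohn [BS26, Theorem 37] used the relation $\Delta(\zeta_1)*\zeta_2=1$. For a single ball, $\mathfrak e$ plays the role of the filtered Viterbo restriction map; see [BC26].

### 1.3. String topology in a generalized homology theory

Let $M$ be a closed connected $n$-manifold and $\Omega\subset T^*M$ a fiberwise starshaped domain. Put
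$$F(v)=\max\{\langle p,v\rangle:p\in\bar\Omega\cap T_q^*M\}\quad(v\in T_qM),\qquad \ell(q)=\int_0^1F(\dot q)\,dt.$$
Let $\Lambda_c$ be the space of $W^{1,2}$ loops with $\ell<c$.

Let $R$ be a homotopy commutative ring spectrum with finitely generated homotopy groups, and suppose that $M$ is $R$-oriented. If $M$ is stably parallelizable, one can take the sphere spectrum $\mathbb S$. The groups $R_*(\Lambda_c)$ carry a product $*$, an operator $\Delta$, and a map $\mathfrak i$ from $R^*(T^*M)$; see §2.1. Our second main result is:

**Theorem 8.** *Suppose that $\beta\in R^*(T^*M)$ satisfies*
$$\mathfrak i(\beta)=\sum_j\alpha_j*\alpha_j'\quad\text{in }R_*(\Lambda_c),$$
*where $\alpha_j\in R_*(\Lambda_{c_j})$, $\alpha'_j\in R_*(\Lambda_{c'_j})$ and $c_j+c_j'\le c$. Suppose each $\alpha_j$ lies in the image of $\Delta$ or is carried by non-contractible loops. If $f^*\beta\ne0$ in $R^*(N)$, then*
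$$\mathrm{Gr}(f,\Omega)\le\mathrm{HZ}(f,\Omega)\le c.$$

Taking $R$ to be unoriented bordism recovers [BC25, Theorem 12].

The proof is independent of Theorem 6 and uses no holomorphic curves. It relies on the finite-dimensional approximation of the action functional due to Chaperon and Viterbo [Cha84, Vit97], which Kragh [Kra18] brought into stable homotopy theory. We do not prove a version with spectral coefficients for general Liouville domains.

### 1.4. Conventions

Sections 3 and 4 both assume $c<\mathrm{HZ}(f,\Omega)$ and use the following data.

Take $K$ as in the definition of $\mathrm{HZ}$, of depth greater than $c$. Subtract a small multiple of a bump function of $\mathrm{dist}(f(\eta),\cdot)^2$, with a unique non-degenerate maximum at $f(\eta)$ and supported where $K_\eta$ is constant. A $C^2$-small function has no non-constant orbits of period at most $1$, so condition (2) persists. We may therefore assume that *$K_\eta$ attains its minimum $-A<-c$ only at $f(\eta)$, with a Hessian which is positive definite and as small as we please.*

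Fix $\kappa>1$ with $\kappa^3c<A$. Fix a smooth convex function $\mu$ with $\mu(r)=0$ for $r\le1$ and $\mu(r)=r-\kappa$ for large $r$. Then $r\mu'-\mu\le\kappa$.

When $s$ is a Reeb period, $V_s$ is the limit of the $V_{s'}$ with $s'>s$. The periods form a closed nowhere dense set. After increasing all slopes slightly, we may thus assume that none is a period.

## 2. String topology

### 2.1. Three structures

The map $\mathfrak i$ is Poincaré duality $R^*(T^*M)=R^*(M)\cong R_{n-*}(M)$ followed by the inclusion of the constant loops.

The class $\Delta(\alpha)$ is the image of $[\mathbb T]\times\alpha$ under rotation of loops. Here $\mathbb T=\mathbb R/\mathbb Z$, and $[\mathbb T]$ is the fundamental class in *reduced* homology.

Let $\mathrm{ev}(q)=q(0)$. Pairs of loops with the same basepoint form a submanifold of $\Lambda_c\times\Lambda_{c'}$ with normal bundle $\mathrm{ev}^*TM$. The product $\alpha*\alpha'\in R_*(\Lambda_{c+c'})$ is obtained from $\alpha\times\alpha'$ by the Gysin map to this submanifold, followed by concatenation [CG04]. Its unit is $\mathfrak i(1)$, and $\mathrm{ev}_*$ takes it to the intersection product of $M$.

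### 2.2. Proofs for §1.1

#### 2.2.1. Two relations on the sphere

For $x\in D^{n-1}$, let $\sigma(x)$ be the loop $t\mapsto(\sqrt{1-|x|^2}\,e^{2\pi it},x)$ in $S^n\subset\mathbb C\times\mathbb R^{n-1}$. Suppose these loops lie in $\Lambda_c$. Map $S^{n-1}$ to $\Lambda_c$ by $\sigma$ on one hemisphere and by the constant loops $\mathrm{ev}\circ\sigma$ on the other. This defines $\alpha\in R_{n-1}(\Lambda_c)$, as in the open book construction of [BC25]. The class $\mathrm{ev}_*\Delta(\alpha)$ is represented by a map $\mathbb T\times S^{n-1}\to S^n$ of degree $\pm1$.

**Lemma 9.**

(a) *For $R=\mathbb S$ and any $c'>c$, we have $\Delta(\alpha)*\mathfrak i(\iota)=\pm\mathfrak i(\iota)$ in $R_0(\Lambda_{c'})$.*

(b) *Let $SO(3)$ act on the first three real coordinates. If all loops $g\sigma(x)$ lie in $\Lambda_c$, then $2\Delta(\alpha)=\pm\mathfrak i(2)$ in $H_n(\Lambda_c;\mathbb Z)$.*

*Proof.* In (a), both sides have degree zero and are carried by the component of the constant loops. They are therefore determined by $\mathrm{ev}_*$, which sends each to $\pm[\mathrm{pt}]$.

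In (b), rotating the parameter of $\sigma(x)$ is the same as acting by $SO(2)$. So the image of $\Delta(\alpha)$ in $H_n(\Lambda_c,S^n)$ comes from $H_1(SO(3))\otimes H_{n-1}(D^{n-1},\partial D^{n-1})=\mathbb Z/2$. Hence $2\Delta(\alpha)$ comes from $H_n(S^n)$, and $\mathrm{ev}_*$ identifies it. ∎

#### 2.2.2. Proofs of Theorems 2 and 4

On the ellipsoid, the loops $\sigma(x)$ have length at most $L(a_0,a_1)$. Lemma 9(a) and Theorem 8 give the upper bound in Theorem 2.

The loops $g\sigma(x)$ become ellipses whose semi-axes are at most $a_1$ and $a_2$, by interlacing of singular values. Lemma 9(b) and Theorem 8, with $\beta=2\in H^0(S^n;\mathbb Z)$, give the upper bound in Theorem 4.

It remains to show that $\mathrm{Gr}(f,\Omega)\ge L:=L(a_0,a_1)$. Families of balls pull back, so it suffices to treat the zero section.

Shrinking $a_2,\dots,a_n$ to $a_1$ decreases the metric. The result is $ds^2+\rho(s)^2g_{S^{n-1}}$ on $0\le s\le L/2$, symmetric about $s=L/4$. Here $\rho'=\cos\psi$, where $\psi$ is the turning angle of the meridian. The curvature of the meridian increases from pole to equator, so $\psi$ is convex on $[0,L/4]$, where it runs from $0$ to $\pi/2$. Thus $\psi\le2\pi s/L$ there, and $\rho\ge\frac L{2\pi}\sin\frac{2\pi s}L$. So $\Omega$ contains the codisk bundle of a round sphere of circumference $L$.

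The round case is stated in [BC25, Theorem 2]. We give a direct proof, with $L=2\pi$. It suffices to identify the codisk bundle over the hemisphere $\{q_0>0\}$ with the open ball of capacity $2\pi$, equivariantly for $O(n)$; compare [FR21] for $n=2$. The translates under $O(n+1)$ then form the required family.

Let $e$ be a unit vector orthogonal to $\mathbb R^{n+1}$ in $\mathbb R^{n+2}$. Send $(q,p)$ to the great circle of $S^{n+1}$ through $q$ with velocity $p+\sqrt{1-|p|^2}\,e$. This identifies the open codisk bundle symplectically with the space of oriented great circles not contained in $S^n$.

The angular momentum in the $(e_0,e)$-plane is $q_0\sqrt{1-|p|^2}$. Hence $H=1-q_0\sqrt{1-|p|^2}$ generates a circle action on $\{q_0>0\}$ which commutes with $O(n)$. On this set $H$ is proper onto $[0,1)$. It has a single critical point, with quadratic part $\frac12|z|^2$ in Darboux coordinates.

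We finish as in [KT05]. The equivariant Morse lemma and a gradient flow identify $\{q_0>0\}$ equivariantly with $\{|z|^2<2\}$, so that $H=\frac12|z|^2$ and $\omega$ is standard at $0$. Let $\omega_t$ be $t^{-2}$ times the pullback of $\omega$ under $z\mapsto tz$. These forms join $\omega$ to the standard form, and all have moment map $H$. Their radial primitives satisfy $\lambda_t(X_H)=H$. Moser's vector field is therefore invariant and tangent to the level sets of $H$, so it integrates to the desired symplectomorphism. ∎

#### 2.2.3. Proof of Theorem 3

*Null-homotopic maps.* The bound $\mathrm{Gr}(\mathrm{pt},\Omega_a)\le4\pi a$ is part of [BC25, Theorem 2]. For the converse, use coordinates $(\theta,x)\in(0,2\pi)\times D^{n-1}$ with momenta $(p_\theta,\xi)$. The metric dominates $a^2(1-|x|^2)d\theta^2+|dx|^2$. Writing $u=|x|^2+|\xi|^2$, it follows that
$$\Omega_a\supset\{p_\theta^2<a^2(1-u)\}.$$
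Let $b<4\pi a$. Sending concentric circles to nested rounded rectangles [Sch05, §3.1], embed the disk $\{\pi|z|^2\le b\}$ symplectically in $(0,2\pi)\times\mathbb R$ so that $4\pi|p_\theta|<\pi|z|^2+4\pi a-b$. On the ball $\pi|z|^2+\pi u\le b$ we then have
$$|p_\theta|<a-u/4\le a(1-u)\le a\sqrt{1-u}.$$
So this ball embeds in $\Omega_a$.

*Essential maps with $\dim N\le2n-2$.* These are stably essential by Freudenthal's theorem, so Theorem 2 applies.

*Essential maps with $n=2$.* The lower bound is in Theorem 4. Suppose $f$ carries balls of capacity greater than $2\pi a$. We show that $f$ is null-homotopic.

Pick $\rho\in a\mathbb Z$ with $\rho\ge1$. The round codisk bundle of radius $\rho$ contains $\Omega_a$. It is $SO(3)$-equivariantly the complement of the diagonal in $S^2\times S^2$, each factor having area $2\pi\rho$. In $S^2\times S^2$, the set $\{p_\theta\ge a\}$ is a standard ball of capacity $2\pi(\rho-a)$, disjoint from $\Omega_a$. The diagonal and the two factors through its center meet it in complex lines.

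Blow up this ball to obtain $Y$, with exceptional curve $E$. Let $\Gamma$ be the proper transform of the diagonal, and $C$ that of one of these factors. Then
$$C\cdot C=-1,\qquad C\cdot E=1,\qquad C\cdot\Gamma=0,$$
and $C$ has area $2\pi a$, the least positive area in $H_2(Y)$. Fix a compatible $J_0$ making the three curves holomorphic.

For every tame $J$, the class of $C$ contains a unique $J$-holomorphic sphere $C_J$, which is embedded and varies smoothly with $J$ [McD90]. If $J=J_0$ near $E\cup\Gamma$, then $C_J$ misses $\Gamma$ and meets $E$ transversally once. Choose a family $J_\eta$ of such structures which is standard on the $\eta$th ball. By the monotonicity inequality, $f(\eta)\notin C_{J_\eta}$.

Contract the family $J_\eta$ to $J_0$ and apply isotopy extension. This homotopes $f$, within $Y\setminus(E\cup\Gamma)\subset T^*S^2$, to a map missing $C$. Finally, $Y\setminus(E\cup\Gamma\cup C)$ is diffeomorphic to the complement of the diagonal and one factor in $S^2\times S^2$, which is contractible. ∎

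#### 2.2.4. Proof of Proposition 1

We adapt the reduction used for $k=1$ in [BC25]. Let $\mathcal K$ be the compact union of the balls. Embed a large disk in each factor $\mathbb C$ into $T^*(0,1)$, with coordinates $(x_j,y_j)$. Do this so that $|y_1|<\epsilon/2$ on the part of $\mathcal K$ over $q_0$. The same inequality then holds over a neighborhood $O$ of $q_0$.

Let $\chi\ge0$ be a function on $S^k$ which vanishes at $q_0$ and is large outside $O$. Translation by $d(\chi(q)x_1)$ moves $\mathcal K$ into the set
$$\{y_1>-\epsilon/2\}\cap\{q\ne q_0\text{ or }y_1<\epsilon/2\}\subset T^*M,\qquad M=S^k\times \mathbb T^l.$$
This set is open, fiberwise convex, and contains the zero section. So it contains the closure of a fiberwise starshaped domain $\Omega\supset\mathcal K$.

Take $R=\mathbb S$. Let $\alpha$ be the class of the loops which start on $\{q_0\}\times\{0\}\times \mathbb T^{l-1}$ and run positively around the first circle. Let $\alpha'$ be the class of the loops which start anywhere on $M$ and run negatively around it. Both lie in $R_*(\Lambda_{\epsilon/2})$.

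The product $\Delta(\alpha)*\alpha'$ consists of loops, parametrized by $\{q_0\}\times \mathbb T^l$, which go around and return. They retract along themselves within $\Lambda_\epsilon$. Thus $\Delta(\alpha)*\alpha'=\pm\mathfrak i(q^*\iota)$, and Theorem 8 applies. ∎

#### 2.2.5. Proof of Proposition 5

We use a shear, in the spirit of a construction of Polterovich described in [Gut08]. Let $\mathcal E\subset T^*\mathbb R^2$ be a linear symplectic image of the ball of capacity $b$ on which $|p_1|<1/2$ and $|q_2|<1/4$. Take $s>2\max_{\mathcal E}|p_2|$, and a smooth $g:\mathbb T\to\mathbb R$ with $g(t)=st$ for $|t|\le1/4$. For $\eta\in T^2$, map $\mathcal E$ to $T^*T^2$ by
$$(q,p)\mapsto\big(q+\eta,\ p_1+sq_2+g(\eta_2),\ p_2+sq_1\big).$$
This map is symplectic, and it is injective by the choice of $s$.

Over the circle $\mathbb T\times\{0\}$ we have $g(\eta_2)=-sq_2$, so the first momentum there is less than $1/2$ in absolute value. By compactness, the whole family lies in the unit codisk bundle of a metric $\rho(q_2)^2dq_1^2+C^2dq_2^2$ with $\rho(0)=1$. ∎

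## 3. The Floer cohomology persistence module

This section proves Theorem 6. We use the standard transversality, gluing and orientation theory for exact manifolds [Abo15]. As in [BC25], outputs are at negative ends, and the action of an orbit $\gamma$ of $G$ is $\int G_t(\gamma)\,dt-\int\gamma^*\lambda$.

At infinity, all almost complex structures are of contact type, and all Hamiltonian terms have the form $r\,\mathfrak m$ for a one-form $\mathfrak m$ with $d\mathfrak m\le0$. The maximum principle then confines solutions to a compact set.

### 3.1. A family of Hamiltonians

With the data of §1.4, set
$$H_\eta=c^{-1}K_\eta+\mu(r)+\kappa,\qquad h_0=\min H_\eta=\kappa-A/c<0.$$
Let $0<s\le c$. The $1$-periodic orbits of $sH_\eta$ inside $\Omega$ are constant. Those outside $\Omega$ have action $s(\mu+\kappa-r\mu')\ge0$. Hence $f(\eta)$ is the unique orbit of least action, namely $sh_0$. It is non-degenerate, has degree $0$, and has a canonically trivial orientation line.

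**Lemma 10.** *Let $\Sigma$ be a sphere with one negative end and $k\ge0$ positive ends. Let $\mathfrak m$ be a one-form with $d\mathfrak m\le0$, equal to $s_0dt$ on the negative end and to $s_idt$ on the positive ends, where all $s_i\in(0,c]$. Then every bounded finite energy solution of*
$$(du-X_{H_\eta}\otimes\mathfrak m)^{0,1}=0$$
*with negative asymptotic $f(\eta)$ is constant. The constant solution is regular, has index $0$, and counts positively.*

*Proof.* Along a suitable sequence of circles in the $i$th positive end, $u$ converges to an orbit, whose action is at least $s_ih_0$. The energy identity and Stokes' theorem give
$$E(u)\le s_0h_0-\sum_{i\ge1}s_ih_0+\int_\Sigma H_\eta(u)\,d\mathfrak m\le h_0\Big(s_0-\sum_{i\ge1}s_i+\int_\Sigma d\mathfrak m\Big)=0.$$
So $du=X_{H_\eta}\otimes\mathfrak m$. Then $H_\eta(u)$ is constant, and $u\equiv f(\eta)$.

The linearized equation is Floer's equation for the Hessian of $H_\eta$. The same energy computation shows that it has no non-zero decaying solution. The index is zero because all the asymptotics have degree zero, so the operator is invertible. It stays invertible while we deform the Hessian, through small positive definite forms, to make the operator complex linear. Hence its sign is positive. ∎

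The other orbits of $sH_\eta$ may be degenerate. The next lemma shows that they play no role.

**Lemma 11.** *Let $\eta_\nu\to\eta$. Let $u_\nu:I_\nu\times\mathbb T\to W$ solve Floer's equation for $sH_{\eta_\nu}$, with uniformly bounded images and energies. Suppose that one of the following holds:*

- *$I_\nu=(-\infty,0]$ and $u_\nu$ is asymptotic to $f(\eta_\nu)$;*
- *$I_\nu=[-T_\nu,0]$, $T_\nu\to\infty$, and $u_\nu(\cdot-T_\nu,\cdot)\to f(\eta)$ on compact sets.*

*Then for every neighborhood $O$ of $f(\eta)$ there is $T$ such that $u_\nu(\sigma,t)\in O$ for all $\sigma\le-T$ and all large $\nu$.*

*Proof.* Shrink $O$ so that its closure contains no other orbit. If the claim fails, then along a subsequence the first value $\sigma_\nu$ at which $u_\nu(\sigma,\cdot)$ reaches $\partial O$ moves away from both ends of $I_\nu$. The translates by $\sigma_\nu$ subconverge to a non-constant finite energy cylinder whose negative half lies in $\bar O$. Its negative asymptotic is $f(\eta)$, which contradicts Lemma 10. ∎

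### 3.2. Definition of the evaluation map

The moduli spaces used here are those of the $\mathbb Z/2$-valued evaluation map of [BC25]. We retain their projection to $N$.

Let $G$ be a non-degenerate Hamiltonian of slope $s\le c$. Choose generic continuation data from $G$ to $sH_\eta$, depending smoothly on $\eta$. For an orbit $\gamma$ of $G$, let $\mathcal M(\gamma)\to N$ be the manifold of pairs $(\eta,u)$, where $u$ is a continuation cylinder with input $\gamma$ and output $f(\eta)$.

For a generic smooth singular cycle $Z$ in $N$, let $\mathfrak e^Z(\gamma)$ be the signed count of isolated points of $Z\times_N\mathcal M(\gamma)$. By Lemma 11, convergence at the negative end is uniform, so breaking occurs only along orbits of $G$.

The usual arguments therefore show that the count is finite and that $\mathfrak e^Z\circ d=0$. They also show that its value on a cocycle is independent of the data and depends only on the homology class of $Z$. We obtain
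$$\mathfrak e:V_s\to H_*(N)^\vee=H^*(N).$$
If $\gamma$ is non-contractible, then $\mathcal M(\gamma)$ is empty.

### 3.3. PSS, continuation maps and products

Take $(\Sigma,\mathfrak m)$ as in Lemma 10, with $k\le2$. At each positive end, attach a neck of length $T$ followed by a cylinder carrying data as in §3.2. Count the solutions over $Z$ with output $f(\eta)$ and with cocycles $\zeta_1,\dots,\zeta_k$ as inputs. For $k=0$, also require a marked point to lie on a locally finite cycle dual to $\beta$.

By Lemma 11, this count is invariant under deformations of the data away from the ends. We compute it in two ways.

First, stretch a neck near the negative end along a non-degenerate Hamiltonian, with data independent of $\eta$ on its positive side. The count becomes $\mathfrak e^Z$ applied to $\mathrm{PSS}(\beta)$, to the continuation of $\zeta_1$, or to $\zeta_1*\zeta_2$, according as $k=0,1,2$.

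Second, keep the data $H_\eta\otimes\mathfrak m$ on $\Sigma$ and let $T\to\infty$. The limit on $\Sigma$ is constant by Lemma 10. By Lemma 11, each neck breaks exactly at the non-degenerate orbit $f(\eta)$. The constant solution is regular and positive, so gluing identifies the count with that of
$$Z\times_N\mathcal M(\zeta_1)\times_N\dots\times_N\mathcal M(\zeta_k).$$
This fiber product is transverse if the data on the cylinders are chosen independently and generically.

For $k=0$, the point constraint gives $\langle f^*\beta,Z\rangle$, which proves (1). For $k=1$ we get compatibility with continuation.

For $k=2$ we are counting $\mathcal M(\zeta_1)\times\mathcal M(\zeta_2)\to N\times N$ over the diagonal image of $Z$. Counting over cycles in $N\times N$ defines a functional on $H_*(N\times N)$. It agrees with $\mathfrak e(\zeta_1)\times\mathfrak e(\zeta_2)$ on product cycles, and hence everywhere by the Künneth formula. This proves (2).

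### 3.4. The circle action

Recall from [Sei08, §8b] and [BO17] that $\mathrm{CF}(G)$ carries operators $\delta_0=d$, $\delta_1=\Delta$, $\delta_2,\dots$. For $j\ge1$, the operator $\delta_j$ counts cylinders whose data are parametrized by the $(2j-1)$-dimensional space $\mathcal P_j$ of unparametrized gradient lines in $\mathbb CP^\infty$ of index difference $2j$. The holonomy along the line determines a rotation of the output.

A class in $V_s^{S^1}$ is represented by a finite sequence $(x_j)_{j\ge0}$ with $\sum_i\delta_ix_{l+i}=0$ for all $l\ge0$. The Gysin map is $\mathbf Bx=\sum_j\delta_{j+1}x_j$.

As for equivariant continuation maps, extend the data of §3.2 inductively and generically over the $2j$-dimensional spaces $\mathcal Q_j$ of parametrized gradient lines. Counting solutions over $Z$ with output $f(\eta)$ defines functionals $\mathfrak e_j^Z$, with $\mathfrak e^Z_0=\mathfrak e^Z$.

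The codimension one faces of $\mathcal Q_j$ are $\mathcal Q_{j-i}\times\mathcal P_i$ on the input side and $\mathcal P_i\times\mathcal Q_{j-i}$ on the output side, for $1\le i\le j$. Since $H_\eta$ is autonomous, we can use constant, rotation invariant data over $\mathcal P_i$ on the output side.

Suppose an end of a one-dimensional moduli space approached an output face. By Lemma 11, its limit would be a possibly broken solution over $\mathcal Q_{j-i}$ with output $f(\eta)$. Its expected dimension is $1-2i<0$, so it does not exist. The same argument shows that the zero-dimensional counts are finite. The remaining ends give
$$\sum_{i=0}^j\mathfrak e^Z_{j-i}\,\delta_i=0\qquad(j\ge0).$$
Consequently
$$\mathfrak e^Z(\mathbf Bx)=\sum_j\mathfrak e_0^Z\delta_{j+1}x_j=-\sum_{l\ge0}\mathfrak e^Z_{l+1}\Big(\sum_i\delta_ix_{l+i}\Big)=0.$$
This proves (3) and completes the proof of Theorem 6. ∎

## 4. From string topology to the parameter space

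This section proves Theorem 8. We construct a function on a space of polygons whose top critical level is a copy of $N$. The local cohomology of this level has rank one over $R^*(N)$, and both the product formula and the vanishing on the image of $\Delta$ will follow from that.

Embed $M$ in $\mathbb R^d$ with $d$ even, and identify $T^*M$ with $TM$ by the induced metric. Fix $\rho$ below the injectivity radius. For $z=(q,p)\in T^*M$ and $\mathrm{dist}(q,Q)<\rho$, put
$$v(q,Q)=\exp_q^{-1}(Q),\qquad\Phi(z,Q)=\langle p,v(q,Q)\rangle.$$
Extend $r$ to a fiberwise $1$-homogeneous function on $T^*M$. Choose $r_0<1$ so that all the $K_\eta$ are supported in $\Omega'=\{r<r_0\}$. Let $\varphi_\tau$ be the flow of $K_\eta$, with the convention $\dot q=\partial_pK_\eta$.

### 4.1. A discrete action functional

To a triple $(z,Q,\xi)$ with $\xi\in T_q^*M$, associate the points $w=(q,\xi)$ and $w'=(Q,\partial_Q\Phi)$ of $T^*M$. Let $\pi:T^*M\to M$ be the projection.

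**Lemma 12.** *For small $\tau$ there is a smooth family of functions $g_\eta$, supported in $\Omega'$, with $g_\eta=\tau K_\eta+O(\tau^2)$ in $C^2$, such that*
$$d_z\Phi+\xi\circ d\pi=dg_\eta(z)\iff w'=\varphi_\tau(w).$$
*When these hold, $z\in\Omega'$ if and only if $w\in\Omega'$. If moreover $w$ is a critical point of $K_\eta$, then $z=w$ and $g_\eta(z)=\tau K_\eta(z)$.*

*Proof.* The maps sending $(z,Q,\xi)$ to $(w,w')$ and to $(z,d_z\Phi+\xi\circ d\pi)\in T^*(T^*M)$ are open embeddings. The three Liouville forms are related by
$$d\Phi=\lambda_{w'}-\lambda_w+\lambda_{T^*(T^*M)}.$$
The diagonal $w=w'$ corresponds to the zero section, with $z=w$.

For small $\tau$, the graph of $\varphi_\tau$ therefore corresponds to the graph of $dg_\eta$, where
$$g_\eta(z)=\Phi(z,Q)-\int_0^\tau\big(\lambda(X_{K_\eta})-K_\eta\big)(\varphi_tw)\,dt.$$
Here $w\mapsto z$ is a diffeomorphism which fixes every critical point of $K_\eta$, and in particular every point outside $\Omega'$. The derivative of $g_\eta$ in $\tau$ at $0$ is $K_\eta$. All the claims follow. ∎

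Put $\delta=\kappa c\tau$. For $q\in M$ and $p\in\mathbb R^d$, split $p=p^\top+p^\perp$ into tangent and normal parts and write $z=(q,p^\top)$. Define
$$h_\eta(q,p)=g_\eta(z)+\tau A+\kappa\delta\,\mu(r(z))+|p^\perp|^2.$$
Critical points of $g_\eta$ are fixed points of $\varphi_\tau$, and hence critical points of $K_\eta$. So $h_\eta\ge0$, with equality only at $f(\eta)$.

For $2\le m\le1/\tau$, let $U_m$ be the space of polygons $(q_i)_{i\in\mathbb Z/m}$ with $\mathrm{dist}(q_i,q_{i+1})<\rho$. Write $v_i=v(q_i,q_{i+1})$. On $X_m=N\times U_m\times\mathbb R^{dm}$ define
$$S_m=\sum_i\big(\langle p_i,v_i\rangle-h_\eta(q_i,p_i)\big).$$
Let $X_m^0=N\times M\times\mathbb R^{dm}$ be the part over the constant polygons. Let $C_m\cong N$ be the locus where $(q_i,p_i)=f(\eta)$ for all $i$. Then $S_m=0$ on $C_m$, and $S_m<0$ on $X_m^0\setminus C_m$.

Give $X_m$ the product of complete metrics on $N$ and $U_m$ with the complete metric $(1+|p|^2)^{-1}|dp|^2$. Let $d'S_m$ be the differential at fixed $\eta$.

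**Lemma 13.** *For small $\tau$:*

(a) *A zero of $d'S_m$ outside $C_m$ has $S_m<0$.*

(b) *At a point of $C_m$, the Hessian at fixed $\eta$ is non-degenerate of index $n+dm$.*

(c) *If $\|d'S_m\|\to0$ along a sequence with no convergent subsequence, then $\limsup S_m\le m\tau(\kappa^3c-A)<0$.*

*Proof.* When no $z_i$ lies in $\Omega'$, the homogeneity of $r$ and the bound $r\mu'-\mu\le\kappa$ give
$$S_m-\sum_i\langle p_i,\partial_{p_i}S_m\rangle\le m\tau(\kappa^3c-A)+\sum_i|p_i^\perp|^2.\tag{$*$}$$

(a) At a zero of $d'S_m$, all $p_i^\perp$ vanish. Put $\xi_i=\partial_Q\Phi(z_{i-1},q_i)$ and $w_i=(q_i,\xi_i)$. The remaining equations are
$$d_z\Phi(z_i,q_{i+1})+\xi_i\circ d\pi=dh_\eta(z_i).$$
If $z_i\in\Omega'$, then $w_{i+1}=\varphi_\tau(w_i)\in\Omega'$ by Lemma 12.

If $z_j\notin\Omega'$, then $w_j\notin\Omega'$. Indeed, $w_j=z_j$ when $r(z_j)\le1$. When $r(z_j)>1$, the equations give $|v_j|=O(\tau)$ and $|\xi_j-p_j|=O(\tau)|p_j|$, so $r(w_j)>r_0$.

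So either every $z_i$ lies in $\Omega'$ or none does. In the second case $(*)$ gives $S_m<0$. In the first, the $w_i$ lie on a periodic orbit of period $m\tau\le1$, which must be a critical point $w$ of $K_\eta$. Then $S_m=-m\tau(K_\eta(w)+A)$, which is negative unless $w=f(\eta)$.

(b) The normal variables contribute $(d-n)m$ negative directions. In normal coordinates at $\pi f(\eta)$, we have $v(q,Q)=Q-q$ up to third order. The rest of the Hessian is therefore that of $\sum\langle p_i,q_{i+1}-q_i\rangle$, minus $m$ blocks $\mathrm{Hess}\,g_\eta$.

The first term has eigenvalues $\pm2\sin(\pi j/m)$ for $0\le j<m$, each repeated $n$ times. The non-zero ones have modulus at least $4/m$. By §1.4, the blocks are positive definite of norm at most $2\tau\le2/m$. So $n(m-1)$ eigenvalues remain positive, and the other $n(m+1)$ are negative.

(c) We have $(1+|p|)\,\partial_pS_m\to0$. Hence $p_i^\perp\to0$ and $\limsup|v_i|=O(\tau)$, so the polygons stay in a compact subset of $U_m$. It follows that $|p|\to\infty$.

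Since $\partial_Qv$ is invertible, $\partial_{q_i}S_m\to0$ gives $|p_{i-1}|\le \mathrm{const}\,(1+|p_i|)$ for every $i$. So every $|p_i|$ tends to infinity, and $(*)$ applies. ∎

**Lemma 14.** *Restriction is an isomorphism*
$$R^*(X_m,\{S_m<0\})\to R^*(X_m^0,X_m^0\setminus C_m).$$
*The same holds for the function $S_m+S_{m'}$ on $X_m\times_NX_{m'}$ and the subspace $X_m^0\times_NX_{m'}^0$.*

*Proof.* By Lemma 13 there is $b>0$ such that $S_m$ satisfies the Palais–Smale condition on $\{S_m\ge-b\}$ and has no critical point there outside $C_m$.

The manifold $C_m$ is a Morse–Bott critical manifold. Its index equals its codimension in $X_m^0$, and the Hessian is negative definite on its normal bundle in $X_m^0$. By Morse–Bott theory, $X_m$ is obtained up to homotopy from $\{S_m<0\}$ by attaching a tubular neighborhood of $C_m$ in $X^0_m$. Excision gives the first claim.

For the sum, consider a sequence along which $d'(S_m+S_{m'})\to0$. Then $d'$ of each summand tends to zero, so each summand has non-positive limit superior by Lemma 13. If the sum stays above $-b$, then asymptotically so does each summand. The same argument now applies. ∎

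### 4.2. Definition of the evaluation maps

The normal bundle of $C_m$ in $X_m^0$ is $(\pi f)^*TM\oplus\mathbb R^{dm}$, which is $R$-oriented. Let
$$x_m\in R^{n+dm}(X_m,\{S_m<0\})$$
be the unique class which restricts to its Thom class.

Let $P_m\subset U_m$ be the open set where $F(v_i)<\kappa\delta$ for all $i$. Since $\langle p_i,v_i\rangle\le r(z_i)F(v_i)$, the function $S_m$ tends to $-\infty$ as $|p|\to\infty$, locally uniformly over $N\times P_m$. So $\{S_m\ge0\}$ is proper over $N\times P_m$. We can therefore integrate $x_m$ over $\mathbb R^{dm}$, that is, apply the inverse of the Thom isomorphism. This gives
$$e_m\in R^n(N\times P_m).$$

Write $\bar q$ for the reparametrization of a loop $q$ proportionally to $\ell$, with the same basepoint. For small $\tau$, the endpoints $q',q''$ of an arc of length less than $\delta$ satisfy $F(v(q',q''))<\kappa\delta$, because $F$ is continuous and fiberwise convex. So for $s\le m\delta$ there is a continuous map
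$$D_m:\Lambda_s\to P_m,\qquad D_m(q)=(\bar q(i/m))_i.$$
Using the slant product, define
$$\mathfrak e_m:R_*(\Lambda_s)\to R^{n-*}(N),\qquad\mathfrak e_m(\alpha)=e_m/(D_m)_*\alpha.$$

### 4.3. Constant and non-contractible loops

**Lemma 15.** *We have $\mathfrak e_m(\mathfrak i(\beta))=\pm f^*\beta$. Moreover, $\mathfrak e_m$ vanishes on classes carried by non-contractible loops.*

*Proof.* By construction, $e_m$ restricts on $N\times M$ to the class dual to the graph of $\pi f$. This gives the first claim. By Lemma 14, $x_m$ vanishes over the components of $U_m$ which contain no constant polygon. This gives the second. ∎

### 4.4. Product structures

**Lemma 16.** *Let $(m+m')\tau\le1$. Let $\alpha\in R_*(\Lambda_s)$ and $\alpha'\in R_*(\Lambda_{s'})$, where $s\le m\delta$ and $s'\le m'\delta$. Then, for some $u\in R^0(N)$,*
$$\mathfrak e_{m+m'}(\alpha*\alpha')=\pm u\,\mathfrak e_m(\alpha)\,\mathfrak e_{m'}(\alpha').$$

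*Proof.* Let $j:Y\to X_m\times_NX_{m'}$ be the inclusion of the submanifold $\{q_0=q_0'\}$. Concatenation of sequences is a map $\gamma:Y\to X_{m+m'}$, and
$$S_{m+m'}\circ\gamma=(S_m+S_{m'})\circ j.$$
Hence the pushforward $j_!\gamma^*x_{m+m'}$ lies in $R^*(X_m\times_NX_{m'},\{S_m+S_{m'}<0\})$.

The product $x_mx_{m'}$ lies in the same group and restricts to a Thom class on $X_m^0\times_NX^0_{m'}$. By Lemma 14 it generates this group as an $R^*(N)$-module. So $j_!\gamma^*x_{m+m'}=u\,x_mx_{m'}$ for some $u\in R^0(N)$. Integrating over the $p$-variables gives
$$j_!\gamma^*e_{m+m'}=u\,e_me_{m'}\quad\text{on }N\times P_m\times P_{m'}.$$

Take the slant product of this identity with $(D_m)_*\alpha\times(D_{m'})_*\alpha'$. The right side becomes $\pm u\,\mathfrak e_m(\alpha)\mathfrak e_{m'}(\alpha')$.

For the left side, note that $D_m\times D_{m'}$ preserves basepoints, so it commutes with the Gysin maps. Moreover, $\gamma(D_mq,D_{m'}q')$ and $D_{m+m'}(q*q')$ both subdivide the concatenated loop into arcs of length less than $\delta$. Interpolating the arclength positions of the vertices gives a homotopy between them in $P_{m+m'}$. So the left side becomes $\pm\mathfrak e_{m+m'}(\alpha*\alpha')$. ∎

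### 4.5. BV-operators

Discretization reduces the circle symmetry to a cyclic one. This still gives divisibility, which is all we need.

**Lemma 17.** *For $\alpha\in R_*(\Lambda_s)$ with $s\le m\delta$, the class $\mathfrak e_m(\Delta\alpha)$ is divisible by $m$.*

*Proof.* The group $\mathbb Z/m$ acts on $X_m$ by shifting indices, preserving $S_m$ and $X_m^0$. It also acts on $\mathbb T$ by translations, with quotient $\mathbb T'=\mathbb R/\frac1m\mathbb Z$. The space $\mathbb T\times_{\mathbb Z/m}X_m$ fibers over $\mathbb T'$. By the Mayer–Vietoris sequence, Lemma 14 holds for this space as well.

Since $d$ is even, the vector bundle $\mathbb T\times_{\mathbb Z/m}\mathbb R^{dm}\to\mathbb T'$ is orientable, and hence trivial. Fix a trivialization and repeat §4.2. This gives a class
$$\hat e\in R^n\big(N\times(\mathbb T\times_{\mathbb Z/m}P_m)\big).$$
Over $\mathbb T$, a change of trivialization multiplies the Thom class by a unit of $R^0(\mathbb T)$, and the integration map by its inverse. By the uniqueness in Lemma 14, $\hat e$ and $e_m$ therefore have the same pullback to $N\times\mathbb T\times P_m$.

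Now define $\psi:\mathbb T\times\Lambda_s\to P_m$ by $\psi(\theta,q)=(\bar q(\theta+i/m))_i$. Rotating $q$ by $\theta$ and applying $D_m$ gives the same formula, with $\theta$ replaced by $\ell(q|_{[0,\theta]})/\ell(q)$. Linear interpolation of these two parameters is a homotopy in $P_m$. It is continuous at constant loops, since there all the vertices come together. Thus
$$\mathfrak e_m(\Delta\alpha)=\psi^*e_m/([\mathbb T]\times\alpha).$$

The map $(\theta,q)\mapsto(\theta,\psi(\theta,q))$ is equivariant, where $\mathbb Z/m$ acts only on $\theta$ in the domain. So $\psi^*e_m$ is pulled back from $N\times\mathbb T'\times\Lambda_s$. In reduced homology, $[\mathbb T]$ maps to $m[\mathbb T']$. ∎

### 4.6. Proof of Theorem 8

Suppose $c<\mathrm{HZ}(f,\Omega)$, and fix an integer $k\ge1$. For small $\tau$, put $m=\lfloor1/\tau\rfloor$. As $\tau\to0$, we have $\delta\to0$ and $m\delta\to\kappa c>c$. For $\tau$ small enough we can therefore write $m=m_j+m_j'$ for each $j$, with
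$$k\mid m_j,\qquad m_j\delta\ge c_j,\qquad m_j'\delta\ge c_j'.$$
Apply $\mathfrak e_m$ to the given relation. Lemmas 15 and 16 give
$$\pm f^*\beta=\sum_j\pm u_j\,\mathfrak e_{m_j}(\alpha_j)\,\mathfrak e_{m_j'}(\alpha_j').$$
By Lemmas 15 and 17, each $\mathfrak e_{m_j}(\alpha_j)$ is divisible by $k$. So $f^*\beta$ is divisible by every positive integer. The groups $R^i(N)$ are finitely generated, so $f^*\beta=0$, contrary to hypothesis. ∎
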